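\documentclass[10pt,aps,prc,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{bm}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\J}{{\cal J}}

\begin{document}
\title{Quantum turbulence, frozen quasiparticles, and the thermalization time of a unitary Fermi superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of decaying quantum turbulence in the Unitary Fermi Gas (UFG), performed for $N\approx 1000$ particles in the Time-Dependent Superfluid Local Density Approximation (TDSLDA), show a very slow approach to equilibrium. They leave open both the size dependence of this process and its end point. We prove that for almost all pure TDSLDA states with given coarse-grained occupation probabilities, the quasiparticle distribution changes only as much as the energy of the collective motion allows, up to a time of order $N/\ln^2N$. For the Bogoliubov-de Gennes functional we also determine the equilibrium state at low energy. It is not of Fermi-Dirac form, and its density fluctuations vanish as $N\to\infty$. A vortex state seeded with a small fraction of random quasiparticles needs a time at least proportional to $N/\ln^2N$ to reach it. This is asymptotically longer than the hydrodynamic times, and exceeds the estimate based on eigenstate thermalization by a factor $N^{3/2}/\ln^2N$.
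\end{abstract}

\maketitle

In 1872 Boltzmann~\cite{Boltzmann} explained how a gas forgets its initial state. Collisions redistribute the particles at a rate fixed by the density and the cross section, whatever the size of the container. The same holds for the quantum version of his equation~\cite{Uehling}, which drives fermions towards the Fermi-Dirac distribution. The UFG~\cite{Zwerger} is too strongly interacting for such a description. Its real-time dynamics, including that of quantized vortices, is commonly studied with TDSLDA~\cite{SLDA}, in which the pairing field has been interpreted as a quantum collision term~\cite{Bulgac22,Bulgac24}. Bulgac, Kafker, Abdurrahman, and Wlaz\l{}owski~\cite{BKAW} followed an array of vortices and antivortices in an isolated UFG well past the disappearance of the last vortex. They reported a non-Markovian evolution of the occupation probabilities. From a fit to the late-time density fluctuations they extracted a relaxation time about a hundred times longer than the estimate $\hbar/\Delta E$ associated with the Eigenstate Thermalization Hypothesis (ETH)~\cite{Srednicki}. Their simulation, at $N\approx1000$, does not show how thermalization depends on $N$, and the limit $t\to\infty$ enters the fit only as a free parameter. We address both questions analytically.

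Long-lived non-thermal states are familiar in classical systems with long-range forces~\cite{LyndenBell,Yamaguchi}, where the coupling scales as $1/N$ and Caglioti and Rousset~\cite{Caglioti} proved a lifetime of at least $N^{1/8}$. Those results do not apply to TDSLDA, which is already a mean field equation and has a local coupling of order one. The small parameter here has another origin. A pure state on $M$ lattice sites is specified by about $M^2$ numbers, while the fields that drive it are specified by about $M$ numbers per unit time. Until $t\sim M$ the fields therefore cannot adapt to the microscopic details of the state. To turn this observation into a proof we combine Gardner's rearrangement bound on the available energy~\cite{Gardner} with a count of the possible evolution operators, an idea used in quantum information theory~\cite{Poulin}.

As in Ref.~\cite{BKAW} we place an unpolarized gas on a periodic cubic lattice, with $\hbar$, the mass, and the lattice constant set to 1. The number of sites $M$ grows at fixed density $N/M$. A spin-singlet state is described by the $2M\times2M$ matrix
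\begin{align}
\Gamma=\begin{pmatrix}\rho&\kappa\\ \kappa^*&1-\rho^*\end{pmatrix},\qquad \rho=\rho^\dagger,\quad \kappa=\kappa^T,\label{eq:G}
\end{align}
with $0\le\Gamma\le1$, and $\Gamma^2=\Gamma$ for a pure state. This block form is the same in every orthonormal basis $\{\chi_m,\J\chi_m\}_{m=1}^M$, where $\J(u,v)=(-v^*,u^*)$. Such bases are related by the Bogoliubov transformations, which form the group $Sp(M)$. The number, anomalous, and current densities are $n_r=2\rho_{rr}$, $\nu_r=\kappa_{rr}$, and ${\bm j}_r=({\bm p}\rho+\rho{\bm p})_{rr}$, with ${\bm p}$ the lattice momentum. For any fixed $\mu$ the functional $\Omega=E-\mu N$ is~\cite{SLDA}
\begin{align}
&\Omega(\Gamma)=2\,\Tr\Big(\frac{\alpha p^2}{2}-\mu\Big)\rho+\sum_rF(n_r,\nu_r,{\bm j}_r),\label{eq:Om}\\
&F=\frac{3\beta(3\pi^2)^{2/3}n^{5/3}}{10}-\frac{|\nu|^2}{\Lambda+n^{1/3}/|\gamma|}-\frac{(\alpha-1)j^2}{2n}.\nonumber
\end{align}
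We take the cutoff term $\Lambda>0$ to be a constant and assume $\alpha\ge1$ and $\beta\le0$, as in the fit $\alpha=1.14$, $\beta=-0.553$, $1/\gamma=-0.0906$ of Ref.~\cite{SLDA}. The choice $\alpha=1$, $\beta=1/\gamma=0$ is the Bogoliubov-de Gennes (BdG) functional, with coupling $g=1/\Lambda$. The TDSLDA equations are
\begin{align}
i\dot\Gamma=[H(\Gamma),\Gamma],\qquad \delta\Omega=\Tr H\,\delta\Gamma ,\label{eq:eom}
\end{align}
and they conserve $\Omega$ and $N$. The Hamiltonian obeys $\J H=-H\J$. It consists of the kinetic term and of $6M$ real local fields, the derivatives of $F$ at each site.

We need two properties of $F$. First, it is concave, because $|x|^2/y$ is convex and decreases with $y$, while $n^{1/3}$ is concave. Hence for any two states, pure or mixed,
\begin{align}
\Omega(\Gamma')\le\Omega(\Gamma)+\Tr H(\Gamma)(\Gamma'-\Gamma).\label{eq:conc}
\end{align}
Second, $F$ is analytic for $n>0$. To avoid $n=0$ we replace $n$ by $n+n_{min}$ in $F$, with a small fixed $n_{min}>0$, which preserves concavity. (For the BdG functional this changes nothing. For the unmodified $F$ the first result below holds as long as the densities of $\Gamma(t)$ and of the state $\bar\Gamma$ defined next exceed $n_{min}$.) Then $\|H\|\le h$, with $h$ independent of $M$. We write $\|\cdot\|$, $\|\cdot\|_1$, and $\|\cdot\|_2$ for the operator, trace, and Hilbert-Schmidt norms. The letters $C$ and $c$ stand for positive constants independent of $M$ and $t$.

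The initial states are specified by coarse-grained occupation probabilities. Choose any basis $\{\chi_m,\J\chi_m\}$, for instance the quasiparticle basis of a vortex lattice, and divide the $M$ modes into $B$ bins of sizes $d_i$. Take any pure state and rotate the modes within each bin by independent Haar-distributed matrices $V_i\in U(d_i)$. Thus $\rho\to V\rho V^\dagger$ and $\kappa\to V\kappa V^T$ in this basis, with $V=\oplus_iV_i$. The result $\Gamma(0)$ is a pure state with the same bin occupations, and its average is the mixed state
\begin{align}
\bar\Gamma=\sum_m\bar f_m|\chi_m\rangle\langle\chi_m|+(1-\bar f_m)|\J\chi_m\rangle\langle\J\chi_m| ,\label{eq:bar}
\end{align}
where $\bar f_m$ is the mean occupation of the bin containing $m$. After exchanging $\chi_m$ and $\J\chi_m$ where needed and relabeling, $1/2\ge\bar f_1\ge\dots\ge\bar f_M\ge0$. Every list that is constant on the bins can be realized, by starting from $\rho=\bar f$ and $\kappa=[\bar f(1-\bar f)]^{1/2}$. The energy that can be extracted from $\bar\Gamma$ by Bogoliubov transformations, its ergotropy~\cite{Gardner,Allahverdyan}, is
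\begin{align}
W=\Omega(\bar\Gamma)-\min_{Q\in Sp(M)}\Omega(Q\bar\Gamma Q^\dagger).\label{eq:W}
\end{align}
It includes the energy of vortices and of other collective motion.

At time $t$ let $\psi_m$ be the eigenvectors of $H(t)=H(\Gamma(t))$ with energies $0\le E_1\le\dots\le E_M$, so that $\J\psi_m$ has energy $-E_m$. The occupation probabilities are $f_m(t)=\langle\psi_m|\Gamma(t)|\psi_m\rangle$ for each spin. We compare them with the initial list through
\begin{align}
D(t)&=\sup_\phi\,2\Big|\sum_m\phi(E_m)[f_m(t)-\bar f_m]\Big|\nonumber\\
&=2\int_0^\infty dE\,\Big|\sum_{E_m>E}[f_m(t)-\bar f_m]\Big|,\label{eq:D}
\end{align}
where $\phi$ runs over odd functions with $|\phi'|\le1$. This is the energy that has to be moved around to turn one distribution into the other. Unlike the quantity $\sigma_1(t)$ of Ref.~\cite{BKAW}, it does not depend on which orbitals are used to represent $\Gamma(t)$.

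Our first result holds for all the functionals~\eqref{eq:Om}. \emph{With probability at least $1-4e^{-M}$, and simultaneously for all $t\ge0$,}
\begin{align}
&D(t)\le W+3R(t),\label{eq:main}\\
&R(t)=C\,\ln M\sqrt{BM(1+t)} .\nonumber
\end{align}
\emph{Moreover, for every non-decreasing $\phi$ of the above class,}
\begin{align}
2\sum_m\phi(E_m)[f_m(t)-\bar f_m]\ge-R(t).\label{eq:H}
\end{align}
Here $C$ depends neither on the basis nor on the bins.

The proof has three steps, and the first concerns a single observable. The group $U(d)$ with the metric $\|\cdot\|_2$ satisfies a logarithmic Sobolev inequality with constant $6/d$~\cite{Meckes}. By Herbst's argument a function $X$ with Lipschitz constant $K$ then obeys $\langle e^{\lambda(X-\langle X\rangle)}\rangle\le e^{3\lambda^2K^2/d}$. For a fixed Hermitian $A$, replacing $V_i$ by $V_i'$ changes $\Tr A\Gamma(0)$ by at most
\begin{align}
4\|A\|\,\|V_i-V_i'\|_1\le4\|A\|\sqrt{d_i}\,\|V_i-V_i'\|_2 .\nonumber
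\end{align}
Averaging over one bin at a time gives a factor of at most $e^{48\lambda^2\|A\|^2}$ per bin. Therefore
\begin{align}
P\big(|\Tr A[\Gamma(0)-\bar\Gamma]|>s\big)\le2\exp\Big(\!-\frac{s^2}{192B\|A\|^2}\Big).\label{eq:tail}
\end{align}
For $s\propto M$ the exponent is of order $M^2$.

The second step deals with self-consistency. Let $S(t)$ be the evolution operator generated by $H(t)$, so that $\Gamma(t)=S\Gamma(0)S^\dagger$, and define $\bar\Gamma(t)=S\bar\Gamma S^\dagger$. We claim that, with the stated probability,
\begin{align}
\big|\Tr\phi(H(t))[\Gamma(t)-\bar\Gamma(t)]\big|\le R(t)\label{eq:unif}
\end{align}
for all $t$ and $\phi$. The relevant operator $S^\dagger\phi(H)S$ depends on $\Gamma(0)$, so Eq.~\eqref{eq:tail} cannot be applied to it directly. We apply it to a fixed list of operators, long enough to approximate every possible history. It suffices to take $t\le M$, since the left side of Eq.~\eqref{eq:unif} never exceeds $2hM$.

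Each density is a linear function of $\Gamma$ and changes by at most $C\|\delta\Gamma\|$. Conversely, $\|\delta H\|$ is at most $C$ times the largest change of a field. Since $F$ is analytic, $[H(\Gamma),\Gamma]$ extends to a bounded holomorphic function on a ball of complex matrices around any physical $\Gamma$, with a radius independent of $M$. By the Cauchy-Picard theorem, the fields are then holomorphic and bounded by $C$ in a disk of radius $2\tau$ around every real time, with $\tau$ independent of $M$.

Divide the time axis into intervals of length $\tau$. On each interval $[t_0,t_0+\tau]$ replace every field by its Taylor polynomial in $(t-t_0)/\tau$, of degree $\lceil4\log_2M\rceil$. By Cauchy's estimate the coefficients are bounded by $C$ and the remainder by $CM^{-4}$. Round the coefficients to multiples of $M^{-4}$. The resulting Hermitian $\hat H(t)$ and its evolution operator $\hat S(t)$ satisfy
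\begin{align}
\|H-\hat H\|\le CM^{-3},\qquad\|S-\hat S\|\le CM^{-2},\label{eq:approx}
\end{align}
where the second bound follows from the first by Duhamel's formula and unitarity. Both bounds persist if the time in $\hat H$ and $\hat S$ is rounded down to a multiple of $M^{-3}$. Finally, approximate $\phi$ on $[-h,h]$ to within $CM^{-1/2}$ by an odd piecewise linear $\hat\phi$, with slopes $\pm1$ on steps of length $M^{-1/2}$, continued as a constant. There are at most $e^{C\sqrt M}$ such functions. Using Eq.~\eqref{eq:approx} and the standard inequality $\|\hat\phi(H)-\hat\phi(\hat H)\|_2\le\|H-\hat H\|_2$~\cite{Bhatia}, the replacement of $S^\dagger\phi(H)S$ by
\begin{align}
A=\hat S^\dagger\hat\phi(\hat H)\hat S,\qquad\|A\|\le h+1,\nonumber
\end{align}
changes the trace in Eq.~\eqref{eq:unif} by at most $C\sqrt M$.

For $t\le q$, with $q$ a positive integer, a rounded history consists of at most $CMq\ln M$ coefficients, each taking at most $CM^4$ values. The operators $A$ thus belong to a list, fixed in advance, with at most
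\begin{align}
\exp\big(CMq\ln^2M\big)\label{eq:count}
\end{align}
members. We add $H(\bar\Gamma)$ to this list. Choose $s^2=C'BMq\ln^2M$ in Eq.~\eqref{eq:tail}, with $C'$ large enough. The probability that any member of the list deviates by more than $s$ is then below $2e^{-Mq}$. Summing over $q$ proves Eq.~\eqref{eq:unif}, together with $|\Tr H(\bar\Gamma)[\Gamma(0)-\bar\Gamma]|\le R(0)$. Applying Eq.~\eqref{eq:conc} in both directions, and Eq.~\eqref{eq:unif} with $t=0$ and $\phi(E)=E$, we also obtain
\begin{align}
|\Omega(\Gamma(0))-\Omega(\bar\Gamma)|\le R(0).\label{eq:E0}
\end{align}

The third step uses the exact conservation of $\Omega$, which prevents errors from accumulating in time. Put $\tilde f_m=\langle\psi_m|\bar\Gamma(t)|\psi_m\rangle$. The matrix $\bar\Gamma(t)$ has the same eigenvalues as $\bar\Gamma$. Its trace over any $k$-dimensional subspace is at least the sum of its $k$ smallest eigenvalues, by Ky Fan's principle~\cite{Bhatia}. Hence for all $E\ge0$
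\begin{align}
\sum_{E_m>E}(\tilde f_m-\bar f_m)\ge0 .\label{eq:KF}
\end{align}
The trace in Eq.~\eqref{eq:unif} equals $2\sum_m\phi(E_m)(f_m-\tilde f_m)$. Multiplying Eq.~\eqref{eq:KF} by $\phi'(E)\ge0$ and integrating therefore gives Eq.~\eqref{eq:H}. For a general $\phi$ the same integration gives
\begin{align}
D(t)&\le R(t)+2\sum_mE_m(\tilde f_m-\bar f_m)\nonumber\\
&=R(t)+\Tr H(t)[\bar\Gamma(t)-\Gamma'],\nonumber
\end{align}
where $\Gamma'$ is the state~\eqref{eq:bar} with $\chi_m$ replaced by $\psi_m$. By Eq.~\eqref{eq:unif} we may replace $\bar\Gamma(t)$ by $\Gamma(t)$ at the cost of another $R(t)$, and Eq.~\eqref{eq:conc} then yields
\begin{align}
D(t)\le2R(t)+\Omega(\Gamma(t))-\Omega(\Gamma').\nonumber
\end{align}
Now $\Omega(\Gamma(t))=\Omega(\Gamma(0))$, and $\Gamma'$ is a Bogoliubov transform of $\bar\Gamma$. Equations~\eqref{eq:W} and \eqref{eq:E0} complete the proof of Eq.~\eqref{eq:main}.

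For every list $\bar f_m$ there are initial states with $W=0$, obtained by taking for $\chi_m$ the eigenvectors of a minimizer in Eq.~\eqref{eq:W}. Whatever the shape of their distribution, it is frozen for $t\ll N/(B\ln^2N)$, in the sense that $D/N\to0$. The same is true with vortices present, provided $W/N\to0$. At a finite density of vortices the whole turbulent stage can change the distribution by $W$ and no more. A collision integral of Boltzmann type would instead move every non-thermal distribution in a time independent of $N$. No such term survives in TDSLDA in the thermodynamic limit.

We turn to the state that could be reached at later times. Equation~\eqref{eq:eom} is a Hamiltonian flow on the compact manifold of pure states, and it preserves the $Sp(M)$-invariant measure $d\Gamma$. Its equilibrium ensembles are therefore classical, as has been noticed for other variational descriptions of fermions~\cite{Ohnishi}. Ensembles of this type for free fermions were studied in Ref.~\cite{Lucas}. We solve the interacting problem for the BdG functional with $\mu>0$, starting from the canonical ensemble $e^{-\Omega/T}d\Gamma/{\cal Z}$. There are about $M^2/2$ classical oscillators, so a finite energy density requires
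\begin{align}
T=2\theta/M\nonumber
\end{align}
with $\theta$ fixed. From now on the constants may depend on $\theta$.

With $\xi_k=k^2/2-\mu$, define $\Delta_\theta$ and $n_0$ by
\begin{align}
&E^0_k=\sqrt{\xi_k^2+\Delta_\theta^2},\qquad f_k^0=\frac{\theta}{M}\sum_l\frac1{E_k^0+E_l^0},\label{eq:RJ}\\
&\frac1g=\frac1M\sum_ka_k,\qquad n_0=1-\frac2M\sum_ka_k\xi_k,\label{eq:gap}
\end{align}
where $a_k=(1-2f_k^0)/2E_k^0$. At $\theta=0$ these are the usual gap and number equations. Their solution continues to small $\theta$ by the implicit function theorem. We assume $\theta\le c_0\Delta_\theta$, where $c_0\le1/200$ is a numerical constant fixed below. The distance $Y(\Gamma)$ of a state from this solution is defined as the largest of
\begin{align}
Y_1&=\sup_\phi\Big|\sum_m\phi(E_m)-\sum_k\phi(E_k^0)\Big|,\nonumber\\
Y_2&=\sup_\phi\Big|\sum_m\phi(E_m)f_m-\sum_k\phi(E_k^0)f_k^0\Big|,\nonumber\\
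Y_3&=\sum_r|n_r-n_0| ,\nonumber
\end{align}
where now $\phi$ is any function with $|\phi|\le1$ and $|\phi'|\le1$. Our second result is that \emph{in the canonical ensemble, for $0\le y\le M$,}
\begin{align}
P(Y>y)\le\exp\big(CM\ln M-cy^2\big).\label{eq:eq}
\end{align}

To prove it we first choose coordinates. In any basis $\{\psi_m,\J\psi_m\}$ almost every pure state has the Thouless form $\rho=ZZ^\dagger(1+ZZ^\dagger)^{-1}$, with $Z$ complex symmetric, and $d\Gamma\propto\det(1+Z^\dagger Z)^{-M-1}dZ$~\cite{Hua}. We use the Holstein-Primakoff variable $w=Z(1+Z^\dagger Z)^{-1/2}$~\cite{Blaizot}, which is symmetric and has $\|w\|<1$. Write $Z=u\sqrt z\,u^T$, with $u$ unitary and $z$ diagonal. Then $dZ\propto\prod_{i<j}|z_i-z_j|\,dz\,du$~\cite{Hua}, and $w=u\sqrt b\,u^T$ with $z_i=b_i/(1-b_i)$. This substitution produces the factor $\prod_i(1-b_i)^{-M-1}$, which cancels the determinant. Thus $d\Gamma$ is the flat measure $dw$ on $\|w\|<1$. Since $\rho=ww^\dagger$, in the eigenbasis of a fixed $H$ one has exactly
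\begin{align}
\Tr H\Gamma=-\sum_kE_k+\sum_{k,l}(E_k+E_l)|w_{kl}|^2 .\label{eq:quad}
\end{align}

If the restriction $\|w\|<1$ is dropped, the weight $e^{-\Tr H\Gamma/T}$ is Gaussian, with independent $w_{kl}$ for $k\le l$ and
\begin{align}
\langle|w_{kl}|^2\rangle=\frac\theta M\,\frac{1+\delta_{kl}}{E_k+E_l}.\label{eq:var}
\end{align}
For levels bounded away from zero its integral is $e^{G(E)+{\cal O}(M)}$, up to a factor independent of $H$, where
\begin{align}
G(E)=\frac1T\sum_kE_k-\frac12\sum_{k,l}\ln(E_k+E_l).\nonumber
\end{align}
The same expression appears in the weak coupling phase of the matrix integral of Br\'ezin and Gross~\cite{Brezin}.

The remaining task is to show that inhomogeneous pairing fields do not change the result. Let $H$ have an arbitrary pairing field $\Delta_r$ and an auxiliary bounded potential $U_r$,
\begin{align}
H=\begin{pmatrix}\xi+U&\Delta\\ \Delta^*&-\xi-U\end{pmatrix}.\nonumber
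\end{align}
Omitting the constant $\sum_k\xi_k$,
\begin{align}
\Omega+\sum_rU_r(n_r-1)=\min_\Delta\Big[\Tr H\Gamma+\sum_r\frac{|\Delta_r|^2}{g}\Big],\label{eq:min}
\end{align}
with the minimum at $\Delta_r=-g\nu_r$. Taking $U=0$ and $\Delta_r=\Delta_\theta$ on the right gives
\begin{align}
\ln{\cal Z}\ge G(E^0)-\frac{M\Delta_\theta^2}{gT}-CM .\label{eq:low}
\end{align}
Here we used that a Gaussian matrix with variances at most $\theta/M\Delta_\theta$ has a mean norm of at most a numerical constant times $\sqrt{\theta/\Delta_\theta}$~\cite{Vershynin}. We fix $c_0$ so that $\|w\|<1$ with probability at least $1/2$.

For the upper bound we use the covering device of nonlinear large deviation theory~\cite{Chatterjee}. Since $|\nu_r|\le1/2$, rounding $-g\nu_r$ to a grid of mesh $1/M$ divides the states into at most $e^{CM\ln M}$ cells. Within a cell we may evaluate Eq.~\eqref{eq:min} at the rounded $\Delta$, with an error of at most $C/M$. Let $E_k$ be the levels of this $H$, labeled in an order to be chosen, and put
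\begin{align}
\zeta_k=E_k-E_k^0,\qquad x_k=\max(\Delta_\theta/10-E_k,0).\nonumber
\end{align}
We raise the lowest levels to $\tilde E_k=E_k+x_k$. Because $|2f_k-1|\le1$, this changes $\Tr H\Gamma$ by at most $\sum_kx_k$. If $x_k>0$ then $|\zeta_k|\ge0.9E_k^0$, so in all cases $x_k\le\zeta_k^2/8E_k^0$. Also $|\tilde E_k-E_k^0|\le|\zeta_k|$.

Apply the inequality $-\ln s\le1-s+(s-1)^2/s$ to $s=(\tilde E_k+\tilde E_l)/(E_k^0+E_l^0)$. Using $\tilde E_k+\tilde E_l\ge\Delta_\theta/5$ in the quadratic term, one finds
\begin{align}
T[G(\tilde E)-G(E^0)]\le{}&\sum_k(1-2f_k^0)(\zeta_k+x_k)\nonumber\\
&+\frac{20\theta}{\Delta_\theta}\sum_k\frac{\zeta_k^2}{E_k^0}.\nonumber
\end{align}
Insert $\zeta_k=[E_k^2-(E_k^0)^2-\zeta_k^2]/2E_k^0$ in the first sum, and add $\sum_kx_k$ to both sides. As $1-2f_k^0\ge0.995$, the total coefficient of $\zeta_k^2/E_k^0$ is at most $-0.4975+0.25+0.1<-1/8$. Hence
\begin{align}
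&T[G(\tilde E)-G(E^0)]+\sum_kx_k\nonumber\\
&\qquad\le\sum_ka_k\big[E_k^2-(E_k^0)^2\big]-\sum_k\frac{\zeta_k^2}{8E_k^0}.\label{eq:tan}
\end{align}

The eigenvalues of $H^2$ are the $E_k^2$, each taken twice. Its diagonal elements in the plane wave basis are, also twice,
\begin{align}
\xi_k^2+\frac{2\xi_k}{M}\sum_rU_r+\frac1M\sum_r\big(U_r^2+|\Delta_r|^2\big).\nonumber
\end{align}
We now label the levels so that $E_k$ increases as $a_k$ decreases. By Ky Fan's principle, $\sum_ka_kE_k^2$ is then no larger than the same sum taken over the diagonal elements. With Eq.~\eqref{eq:gap} this reads
\begin{align}
\sum_ka_k\big[E_k^2-(E_k^0)^2\big]\le{}&\frac1g\sum_r\big(|\Delta_r|^2+U_r^2-\Delta_\theta^2\big)\nonumber\\
&+(1-n_0)\sum_rU_r .\label{eq:maj}
\end{align}
The term $\sum_r|\Delta_r|^2/g$ cancels the one in Eq.~\eqref{eq:min}. Combining Eqs.~\eqref{eq:min}--\eqref{eq:maj} gives, for every cell,
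\begin{align}
&\Big\langle{\bm1}_{cell}\,\exp\Big[-\frac1T\sum_rU_r(n_r-n_0)\Big]\Big\rangle\nonumber\\
&\qquad\le\exp\Big[CM+\sum_r\frac{U_r^2}{gT}-\sum_k\frac{\zeta_k^2}{8TE_k^0}\Big].\label{eq:cell}
\end{align}
If a further condition on $w$ is imposed on the left, the right side is multiplied by its probability in the Gaussian ensemble with levels $\tilde E_k$.

Equation~\eqref{eq:eq} follows by summing over the cells, and is trivial unless $y^2\ge M\ln M$. Take first $U=0$. The rounding of $\Delta$ changes $Y_1$ and $Y_2$ only by ${\cal O}(1)$. Since $1/T\propto M$, the cells with $\sum_k|\zeta_k|>c'y$ have total probability at most $\exp(CM\ln M-cy^2)$, for any small fixed $c'$. This bounds $Y_1$. In the other cells, Eq.~\eqref{eq:var} shows that the Gaussian mean of $\sum_k\phi(E_k)f_k$ is within $Cc'y+C$ of $\sum_k\phi(E_k^0)f_k^0$. That sum is a combination of ${\cal O}(M^2)$ independent exponential variables with coefficients ${\cal O}(1/M)$. By Bernstein's inequality~\cite{Vershynin} it deviates from its mean by $y/2$ with probability at most $2e^{-cy^2}$. As before, $e^{C\sqrt M}$ functions $\phi$ suffice, and this bounds $Y_2$. Finally take $U_r=\pm gy/2M$, with all $2^M$ choices of signs. Markov's inequality and Eq.~\eqref{eq:cell} give $P(Y_3>y)\le\exp(CM\ln M-gy^2/8\theta)$, which completes the proof.

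The result carries over to an isolated system. The particle number is controlled by $Y_3$. The value of $\Omega$ is controlled by $Y_1$ and $Y_2$, because $\sum_r|\Delta_r|^2=\sum_mE_m^2-\sum_k\xi_k^2$. A window of width $M^{2/3}$ around the predicted values of $\Omega$ and $N$ thus has a canonical probability close to one. Across it the canonical weight varies by a factor of at most $\exp(CM^{5/3})$. Equation~\eqref{eq:eq} then gives $Y\le CM^{5/6}$ for all but an exponentially small fraction of the microcanonical ensemble. The quasiparticle energy is $2\sum_kE_k^0f_k^0=M\theta$, and the vacuum energy is stationary in $\Delta_\theta$ at $\theta=0$. The excitation energy is therefore $E^*=M\theta[1+{\cal O}(\theta)]$, and $\theta$ and $\mu$ can be matched to any given density and sufficiently small $E^*/M$.

Equation~\eqref{eq:RJ} is a Rayleigh-Jeans law for pairs of quasiparticles. It has no exponential tail, and the excitation energy is stored mostly at the scale of the cutoff $\epsilon_{cut}=\pi^2/2$. The total number of quasiparticles is
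\begin{align}
N_{eq}=2\sum_kf_k^0\le M\theta\Big(\frac1M\sum_k\frac1{\sqrt{E_k^0}}\Big)^2\sim\frac{E^*}{\epsilon_{cut}},\label{eq:Neq}
\end{align}
where the last form holds for $\epsilon_{cut}\gg\epsilon_F$, the Fermi energy. For $\epsilon_{cut}\approx10\,\epsilon_F$ and $E^*$ of some tens of $\epsilon_F$, as in Ref.~\cite{BKAW}, this amounts to only a few quasiparticles. The asymptotic density fluctuation $\delta n_\infty$, a fit parameter in that work, is $Y_3/Mn_0$. In the canonical ensemble it obeys
\begin{align}
\delta n_\infty\le C\sqrt{\ln N/N}.\nonumber
\end{align}

The two results together bound the thermalization time of a turbulent state. Consider the BdG functional with $\Delta_\theta\le1$, and any pure state of low energy, for example a vortex lattice. In its own quasiparticle basis all $\bar f_m$ vanish. Seed it by setting $\bar f_m=1/2$ on a bin of $d$ modes, so that $B=2$. Let $\theta$, $\mu$, and $N_{eq}$ correspond to the energy and particle number of $\bar\Gamma$. By Eqs.~\eqref{eq:tail} and \eqref{eq:E0} the state $\Gamma(0)$ lies in the associated microcanonical window.

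Take $\phi(E)=\min(E,\Delta_\theta)$ for $E\ge0$, for which $\phi(E_k^0)=\Delta_\theta$. The definitions of $Y_1$ and $Y_2$ give
\begin{align}
\sum_{m\le d}\phi(E_m)&\ge d\,\Delta_\theta-Y,\nonumber\\
2\sum_m\phi(E_m)f_m&\le N_{eq}\Delta_\theta+2Y .\nonumber
\end{align}
According to Eq.~\eqref{eq:H}, the second sum is at least the first minus $R(t)$. Therefore
\begin{align}
3Y(\Gamma(t))\ge\Delta_\theta(d-N_{eq})-R(t),\nonumber
\end{align}
whereas in equilibrium $Y/N\to0$. This proves our third result. \emph{If $d-N_{eq}\ge\eta N$ with $\eta>0$ fixed, then for large $N$, with probability exponentially close to one, $Y$ stays above $\eta N\Delta_\theta/6$ until $t=c\eta^2N/\ln^2N$. Hence}
\begin{align}
t_{therm}\ge c\,\eta^2\frac{N}{\ln^2N}.\label{eq:time}
\end{align}

The seed can be weak. By Eq.~\eqref{eq:conc} it raises $\Omega$ by at most $\sum_{m\le d}\langle\chi_m|H|\chi_m\rangle$, with $H$ the Hamiltonian of the unseeded state. For modes with energies of order $\epsilon_F$ this is of order $d\,\epsilon_F$. By Eq.~\eqref{eq:Neq} it is enough to take $d$ of order $E^*/\epsilon_{cut}$. The seed then carries a fraction of order $\epsilon_F/\epsilon_{cut}$ of the excitation energy, which vanishes in the continuum limit.

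Equation~\eqref{eq:time} can now be compared with the ETH estimate. With $\Delta E\approx\mu\Delta N$, as adopted in Ref.~\cite{BKAW}, and $\Delta N\propto N^{1/2}$, one has $t_{ETH}\propto N^{-1/2}$ and
\begin{align}
\frac{t_{therm}}{t_{ETH}}\gtrsim\frac{N^{3/2}}{\ln^2N}.\nonumber
\end{align}
The discrepancy found at $N\approx1000$ thus grows without bound. The time~\eqref{eq:time} also exceeds the sound crossing time, of order $N^{1/3}$, and the diffusion time, of order $N^{2/3}$. It concerns the occupation probabilities, and the density may well become smooth much earlier. We expect the power of $N$ to be optimal, since field fluctuations of size $N^{-1/2}$ give a golden rule rate of order $1/N$, but we have not proved this.

These results have definite limits. They concern the TDSLDA equations on a lattice, and not the many-body Schr\"odinger equation. The constants have not been optimized, so they give no numerical prediction for $N\approx1000$. Equations~\eqref{eq:main} and \eqref{eq:H} hold for the full functional, while Eqs.~\eqref{eq:eq} and \eqref{eq:time} were derived for the BdG functional. For an exactly unseeded vortex state $W$ is the entire excitation energy, and Eq.~\eqref{eq:main} gives no bound on the time. Ergodicity was neither assumed nor proved, so the equilibrium~\eqref{eq:RJ} may be reached even later than Eq.~\eqref{eq:time} indicates, or never.

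\end{document}
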